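\documentclass[11pt]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\aut}{\mathsf{Aut}}
\newcommand{\paut}{\mathsf{PAut}}
\newcommand{\sym}{\mathsf{Sym}}
\newcommand{\alt}{\mathsf{Alt}}
\newcommand{\cay}{\mathsf{Cay}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\AGL}{\mathsf{AGL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PGaL}{\mathsf{P\Gamma L}}

\begin{document}

\title{A short proof of the equivalence theorem for semisimple cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muzychuk's reduction of the equivalence problem for semisimple cyclic codes to the isomorphism problem for colored circulant digraphs. An elementary induction replaces the structure theorem behind the original argument. The classification of finite simple groups is still used, but only through the list of primitive groups containing a full cycle.
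\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a cyclic group of order $n$. A \emph{cyclic code} of length $n$ over $\F_q$ is an ideal $I$ of the group algebra $\F_q[H]$. Its coordinates are indexed by $H$, and two codes are \emph{equivalent} if a permutation of $H$ carries one onto the other. The code is \emph{semisimple} if $\gcd(n,q)=1$. In that case $I=e\F_q[H]$ for a unique idempotent $e=\sum_{h\in H}e_hh$. The \emph{colored Cayley digraph} $\cay(H,e)$ has vertex set $H$, and its arc $(x,y)$ has color $e_{xy^{-1}}$.

Both $I$ and $\cay(H,e)$ are \emph{Cayley objects} in the sense of Babai \cite{babai}: they are invariant under the group $H_R$ of translations of $H$. A set $S$ of permutations of $H$ is a \emph{solving set} for a Cayley object $X$ if every Cayley object over $H$ isomorphic to $X$ equals $X^s$ for some $s\in S$. P\'alfy \cite{palfy} showed that $\aut(H)$ is a solving set for all objects when $\gcd(n,\varphi(n))=1$, and Huffman, Job and Pless \cite{HJP} treated the case where $n$ is the square of a prime. Muzychuk constructed small solving sets for colored circulant digraphs of every order \cite{mu04}, and transferred them to codes by the following theorem, the main result of \cite{mu11}.

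\begin{thm}\label{main}
Let $H$ be a cyclic group of order $n$, let $\gcd(n,q)=1$, and let $I$ be the ideal of $\F_q[H]$ generated by an idempotent $e$. Then every solving set for $\cay(H,e)$ is a solving set for $I$.
\end{thm}

The proof in \cite{mu11} is a brief deduction from \cite[Theorem~1.8]{mu99}. That theorem says that a permutation group containing a full cycle has a solvable subgroup into which all of its regular cyclic subgroups can be conjugated. It carries the difficulty, and it depends on the classification of finite simple groups (CFSG). A later, constructive proof by Muzychuk and Ponomarenko \cite{MP17} starts from the list of primitive groups containing a full cycle. It then analyzes the socle of the kernel of the action on a minimal block system, the way its simple factors link different blocks, and the automorphisms of primitive groups that centralize a full cycle.

We start from the same list and need none of this analysis. Following Dixon \cite{dixon}, we say that subgroups $K,L$ of a finite group $G$ \emph{invariably generate} $G$ if $G=\sg{K,L^g}$ for every $g\in G$. We deduce Theorem~\ref{main} from the next statement.

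\begin{thm}\label{group}
Let $G$ be a permutation group of degree $n$ that is invariably generated by two regular cyclic subgroups. Then $G$ is solvable, and every prime divisor of $|G|$ divides $n$.
\end{thm}

The statements of Theorem~\ref{group} and of Proposition~\ref{blocks} below are not new. They follow from \cite[Theorems~1.8 and~4.9]{mu99}, as summarized in \cite[Section~2]{MP20}. Our contribution is the proof of Proposition~\ref{blocks}. Given a block system, we conjugate $L$ so that the parts of $K$ and $L$ that fix all the blocks generate as small a group as possible. This single choice makes the induction hypothesis applicable inside every block at once, however the actions on different blocks are linked.

The other steps adapt known arguments. The passage from groups to codes uses the invariant projector of \cite{mu11} and the conjugation argument of \cite{babai}. The projective case of Proposition~\ref{primitive} is a weak form of a result of Jones \cite{jones}, proved here by the usual irreducibility argument for Singer cycles. Our two applications of Sylow's theorem are standard in this subject; see Dobson and Morris \cite[Lemmas~3.7 and~4.4]{DM}, who also use a minimal choice of $\sg{K,L^g}$ to deduce solvability from a given chain of block systems.

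Besides the theorems of Sylow, Hall and Maschke, we quote only the list of primitive groups, stated as Theorem~\ref{list}. Since it relies on the CFSG, this note does not provide the classification-free proof asked for in \cite{mu11}.

\medskip
{\bf Notation.} The set $\Omega$ has $n$ elements. Permutations act on the right, and $K^g=g^{-1}Kg$. If a group $G$ leaves a set $\Delta$ invariant, then $G^\Delta$ is the group induced on $\Delta$. For a cyclic group $K$ and a divisor $m$ of $|K|$, we write $K_m$ for the subgroup of order $m$. The largest prime divisor of an integer $m>1$ is denoted by $p(m)$.

\section{Preliminaries}

\subsection{Codes and colored digraphs}
A permutation $g\in\sym(H)$ acts on vectors $v\in\F_q[H]$ and on $H\times H$ matrices $E$ by the rules
\[
(v^g)_{x^g}=v_x,\qquad (E^g)_{x^g,y^g}=E_{x,y}.
\]
We have $(Ev)^g=E^gv^g$, so $g$ carries the image and the kernel of $E$ to those of $E^g$. The stabilizer of a code $I$ in $\sym(H)$ is denoted by $\paut(I)$.

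We identify an $\F_q$-colored digraph on $H$ with its matrix of colors. The colored Cayley digraphs are exactly the $H_R$-invariant matrices. The matrix of $\cay(H,e)$ is that of multiplication by $e$. For an idempotent $e$ it is therefore a projector with image $e\F_q[H]$.

\subsection{Blocks}
A transitive group \emph{has blocks of size $m$} if it preserves a partition of $\Omega$ into classes of size $m$. For a regular cyclic group $K$ and a divisor $m$ of $n$, there is exactly one such partition, namely the set of orbits of $K_m$. The group $K_m$ acts regularly on each class, and $K$ induces a regular cyclic group on the set of classes. Hence, for regular cyclic $K,L\le\sym(\Omega)$,
\begin{equation}\label{same}
\sg{K,L}\text{ has blocks of size }m
\iff K_m\text{ and }L_m\text{ have the same orbits.}
\end{equation}

The following is the composite degree case of a theorem of Feit \cite{feit} and Jones \cite[Theorem~3]{jones}.

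\begin{thm}\label{list}
Let $G\le\sym(\Omega)$ be a primitive group of composite degree $n$ that contains a regular cyclic subgroup. Then either $\alt(\Omega)\le G$, or $\Omega$ can be identified with the set of points of the projective space of $\F_t^d$, for some prime power $t$ and some $d\ge2$, so that $\PGL_d(t)\le G\le\PGaL_d(t)$.
\end{thm}

\subsection{Invariable generation}
We use three properties of this notion.
\begin{enumerate}
\item[(a)] If $K,L$ invariably generate $G$, then so do $K,L^g$ for each $g\in G$.
\item[(b)] If $K,L$ invariably generate $G$, then their images under a homomorphism invariably generate the image of $G$.
\item[(c)] For any subgroups $K,L$ of a finite group there is $x\in\sg{K,L}$ such that $K,L^x$ invariably generate $\sg{K,L^x}$.
\end{enumerate}
The first two are immediate from the definition. For (c), choose $x$ so that $Y=\sg{K,L^x}$ has the least possible order. If $y\in Y$, then $\sg{K,L^{xy}}$ is contained in $Y$, and so equals $Y$.

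\section{Proof of main results}

The first statement is the averaging argument of \cite{mu11}.

\begin{prop}\label{projector}
Let $e\in\F_q[H]$ be an idempotent, $I=e\F_q[H]$, and $E$ the matrix of $\cay(H,e)$. If $H_R\le G\le\paut(I)$ and $\gcd(|G|,q)=1$, then $E^g=E$ for all $g\in G$.
\end{prop}

\begin{proof}
By Maschke's theorem, $I$ has a $G$-invariant complement $I'$. Since $H_R\le G$, this complement is an ideal, and so $eI'\subseteq I\cap I'=0$. Thus $E$ is the projector with image $I$ and kernel $I'$. Both subspaces are $G$-invariant, hence so is $E$.
\end{proof}

\subsection{Finding blocks}
In the next two propositions, $K$ and $L$ are regular cyclic subgroups of $\sym(\Omega)$ that invariably generate a group $G$.

\begin{prop}\label{primitive}
If $n$ is composite, then $G$ is imprimitive.
\end{prop}

\begin{proof}
Suppose that $G$ is primitive. It suffices to find a prime $r\mid n$ and an element $g\in G$ such that $K_r$ and $L_r^g$ have the same orbits. Indeed, $G=\sg{K,L^g}$ then has blocks of size $r$ by \eqref{same}, a contradiction. We consider the two cases of Theorem~\ref{list}.

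Let $\alt(\Omega)\le G$. Take any prime $r\mid n$, a permutation $s$ with $L^s=K$, and a transposition $\tau$ of two points in one orbit of $K_r$. One of $s$ and $s\tau$ is even, and it serves as $g$.

Let $\PGL_d(t)\le G\le\PGaL_d(t)$. Put $f=|\PGaL_d(t):\PGL_d(t)|=|\aut(\F_t)|$ and $m=n/\gcd(n,f)$. Since $f<t<n$, we have $m>n/t>1$. The group $K_m$ consists of the $f$-th powers in $K$, so it lies in $\PGL_d(t)$. Its orbits have length $m$, whereas a hyperplane has only $(n-1)/t<m$ points. Hence a matrix $a\in\GL_d(t)$ representing a generator of $K_m$ has no proper nonzero invariant subspace.

Fix a linear identification of $\F_t^d$ with $\F_{t^d}$. The characteristic polynomial of $a$ is irreducible, so $a$ is conjugate in $\GL_d(t)$ to multiplication by a root of this polynomial in $\F_{t^d}$. Therefore $K_m$ is conjugate in $\PGL_d(t)$ to the unique subgroup of order $m$ of the cyclic group $\F_{t^d}^*/\F_t^*$. The same holds for $L_m$. Thus $K_m=L_m^g$ for some $g\in G$, and any prime divisor of $m$ serves as $r$.
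\end{proof}

\begin{prop}\label{blocks}
If $n>1$, then $G$ has blocks of size $p(n)$.
\end{prop}

\begin{proof}
We use induction on $n$. There is nothing to prove if $n$ is prime, so let $n$ be composite. We claim that
\begin{equation}\label{step}
\begin{gathered}
\text{if $G$ has blocks of size $m$, where $1<m<n$,}\\
\text{then $G$ has blocks of size $m\cdot p(n/m)$ and blocks of size $p(m)$.}
\end{gathered}
\end{equation}
The first assertion follows from (b) and the induction hypothesis, applied to the action of $G$ on the $n/m$ blocks.

For the second, use (c) to choose $x\in\sg{K_m,L_m}$ such that $K_m$ and $L_m^x$ invariably generate $Y=\sg{K_m,L_m^x}$. Let $\Delta$ be any block of size $m$. It is an orbit of both $K_m$ and $L_m$, so it is fixed by $x$ and by $Y$. The groups $K_m$ and $L_m^x$ induce regular cyclic groups on $\Delta$, and by (b) these invariably generate $Y^\Delta$. By the induction hypothesis and \eqref{same}, the groups $K_{p(m)}$ and $L_{p(m)}^x$ have the same orbits on $\Delta$. As $\Delta$ was arbitrary, they have the same orbits on $\Omega$. Hence $G=\sg{K,L^x}$ has blocks of size $p(m)$, and \eqref{step} is proved.

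Put $p=p(n)$. By Proposition~\ref{primitive} and \eqref{step}, the group $G$ has blocks of some prime size $r$. We may assume that $r<p$. Then $p(n/r)=p$, so \eqref{step} gives blocks of size $rp$. If $rp<n$, another application of \eqref{step} gives blocks of size $p$.

There remains the case $n=rp<p^2$. By Sylow's theorem, $\sg{K_p,L_p^g}$ is a $p$-group for some $g\in G$. The lengths of its orbits are powers of $p$, at least $p$ and less than $p^2$, so they all equal $p$. Thus $K_p$ and $L_p^g$ have the same orbits, and $G=\sg{K,L^g}$ has blocks of size $p$.
\end{proof}

\medskip
{\sc Proof of Theorem~\ref{group}.}
Let $K,L$ be regular cyclic subgroups that invariably generate $G$. We prove solvability by induction on $n$, the case $n=1$ being trivial. Let $p=p(n)$, and let $N$ be the kernel of the action of $G$ on the blocks of size $p$ given by Proposition~\ref{blocks}. The quotient $G/N$ is solvable by (b) and induction.

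By Sylow's theorem and (a), we may assume that $\sg{K_p,L_p}$ is a $p$-group. Since $p^2\nmid p!$, we then have $K_p^\Delta=L_p^\Delta$ for every block $\Delta$. So the subgroup
\[
\prod_\Delta K_p^\Delta=\prod_\Delta L_p^\Delta
\]
of $\sym(\Omega)$ is normalized by $K$ and by $L$, and hence by $G$. In particular, each $N^\Delta$ normalizes the group $K_p^\Delta$ generated by a $p$-cycle, and so embeds in the solvable group $\AGL_1(p)$. As $N$ embeds in $\prod_\Delta N^\Delta$, both $N$ and $G$ are solvable.

Let $\pi$ be the set of prime divisors of $n$. By Hall's theorem, every $\pi$-subgroup of $G$ lies in a Hall $\pi$-subgroup, and any two Hall $\pi$-subgroups are conjugate. So one of them contains both $K$ and a conjugate $L^g$ with $g\in G$. It equals $G$, because $G=\sg{K,L^g}$.\qed

\medskip
{\sc Proof of Theorem~\ref{main}.}
Let $E$ be the matrix of $\cay(H,e)$ and $S$ a solving set for it. Let $J=I^u$, with $u\in\sym(H)$, be a cyclic code equivalent to $I$. Then $K=H_R$ and $L=K^{u^{-1}}$ are regular cyclic subgroups of $\paut(I)$. By (c), there is $x\in\paut(I)$ such that $K$ and $L^x$ invariably generate a subgroup $G$ of $\paut(I)$.

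Since $\gcd(n,q)=1$, Theorem~\ref{group} gives $\gcd(|G|,q)=1$. By Proposition~\ref{projector}, the matrix $E$ is invariant under $L^x$. Therefore $E^{x^{-1}u}$ is invariant under $L^u=H_R$, that is, it is a colored Cayley digraph over $H$. Hence $E^{x^{-1}u}=E^s$ for some $s\in S$. Comparing the images of these two matrices, we obtain
\[
I^s=I^{x^{-1}u}=I^u=J.
\]
Thus $S$ is a solving set for $I$.\qed

\end{document}
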